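\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NL}{\mathsf{NL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UL}{\mathsf{UL}}
\newcommand{\FLNL}{\mathsf{FL}^{\mathsf{NL}}}
\newcommand{\EP}{\mathsf{EvenPath}}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}

\title{The Even-Path and Disjoint Paths Problems in Directed\\
Shallow-Vortex-Minor-Free Graphs are in $\NL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\EP$ problem asks for a simple path of even length between two given vertices of a directed graph. It is $\NP$-complete in general. Nedev gave a polynomial-time algorithm for planar graphs, and Chauhan, Datta, Gupta and Sharma extended it to single-crossing-minor-free graphs. We show that the problem is in $\NL$, and hence in $\NC^2$, for every minor-closed class that excludes a shallow vortex grid. These are the classes whose graph minor structure needs no vortices. They include graphs of bounded genus, apex graphs, single-crossing-minor-free graphs and $K_7$-minor-free graphs.

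The same bound holds for finding any fixed number of disjoint paths whose lengths are prescribed modulo a fixed integer. Even for two disjoint paths in a planar directed graph with no parity condition, we know of no earlier $\NC$ algorithm.

The proof has two main ingredients. The first is a logspace reduction from directed disjoint paths on a surface to polynomially many instances of $2$-SAT. The second shows that conditions on lengths can be met by reserving a bounded number of local switches and forcing a bounded number of literals.
\end{abstract}

\section{Introduction}

Deciding whether a directed graph has a path from $s$ to $t$ is the standard complete problem for $\NL$. If the path has to be simple and of even length, we get the $\EP$ problem, which LaPaugh and Papadimitriou \cite{LP84} showed to be $\NP$-complete. The related problem of joining $k$ given pairs of vertices by disjoint paths is $\NP$-complete already for $k=2$ \cite{FHW80}. In undirected graphs these problems are tractable for fixed $k$, even under parity or group constraints \cite{RS95,KRW11,Huy26}.

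In directed graphs, topology helps. Schrijver \cite{Sch94} solved the disjoint paths problem in polynomial time for fixed $k$ in planar graphs and on any fixed surface. Cygan, Marx, Pilipczuk and Pilipczuk \cite{CMPP13} made the planar case fixed-parameter tractable. Nedev \cite{Ned99} gave a polynomial-time algorithm for $\EP$ in planar graphs. Chauhan, Datta, Gupta and Sharma \cite{CDGS24} extended this to graphs that exclude a single-crossing graph as a minor, as a step towards general minor-closed classes. They asked whether disjoint paths of prescribed total parity can be found in planar graphs, and noted that this would settle $\EP$ for graphs with boundedly many crossings.

All these algorithms are sequential, whereas many neighbouring problems have small-space or parallel algorithms. In single-crossing-minor-free graphs, reachability is in $\UL$ \cite{DGJMST21}, and perfect matching and maximum flow are in $\NC$ \cite{EV21}. The space complexity of $\EP$ has been studied for planar \emph{acyclic} graphs \cite{DGKT12,CT15}, where every walk is a simple path. Parallel algorithms for planar disjoint paths are known in special cases, for instance when all terminals lie on one face \cite{DIKM18}.

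\subsection{Our Contributions}

Graphs are directed unless we say otherwise. Minors, genus and tree decompositions refer to the underlying undirected graph.

Fix an integer $k$ and a finite abelian group $\Gamma$. An instance of the \emph{labelled disjoint paths problem} consists of a graph $G$, distinct terminals $s_1,t_1,\dots,s_k,t_k$, arc labels $\lambda_1,\dots,\lambda_k\colon E(G)\to\Gamma$, and a target set $Z\subseteq\Gamma$. A \emph{solution} is a family of vertex-disjoint paths $P_i$ from $s_i$ to $t_i$. Its label is $\sum_i\sum_{a\in P_i}\lambda_i(a)$, and it is \emph{good} if this label lies in $Z$. We must decide whether there is a good solution.

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a minor-closed class that does not contain every shallow vortex grid. For every fixed $k$ and $\Gamma$, the labelled disjoint paths problem for graphs in $\mathcal C$ is in $\NL$. A good solution, if there is one, can be found in $\FLNL\subseteq\NC^2$.
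\end{theorem}

Thilikos and Wiederrecht \cite{TW24} showed that these classes are exactly those whose structure theorem needs no vortices. They also form the tractable side of the dichotomy for counting perfect matchings. They include single-crossing-minor-free graphs, graphs of bounded genus or crossing number, apex graphs, and $K_7$-minor-free graphs.

With $k=1$ and $\Gamma=\mathbb Z_2$, the theorem says that $\EP$ is no harder than reachability on all these classes. With $\Gamma=\mathbb Z_m^k$ we can prescribe the length of each path modulo $m$, which covers the total parity question of \cite{CDGS24}. With $\Gamma$ trivial, it places Schrijver's problem in $\NL$.

The first ingredient is a description of solutions on a surface by $2$-CNF formulas (Lemma~\ref{lem:formulas}). It builds on Schrijver's method \cite{Sch94,Sch15}, which enumerates homology types and assigns elements of a free group to the faces. That method also ends in $2$-SAT, but it first finds the relevant group elements by a sequential fixed-point computation. We show that they all lie in a short list that can be written down in advance.

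The second ingredient handles labels (Lemma~\ref{lem:dichotomy}). It combines \emph{switches}, which are essentially Nedev's simple superfaces \cite{Ned99}, with a zero-sum argument of the kind used for lattice families with congruence constraints \cite{NSZ19}.

We also compute a vortex-free decomposition in $\FLNL$ (Lemma~\ref{lem:decomp}). Small pieces of it are replaced by single arcs. A correction on pairs of consecutive arcs takes the place of the parity-mimicking networks of \cite{CDGS24}, and works for every $\Gamma$.

We do not settle all minor-closed classes: our method does not handle vortices, and says nothing about $K_8$-minor-free graphs. We also do not know whether $\NL$ can be improved to $\UL$. The longer proofs are in the appendix.

\section{Preliminaries}

Paths are simple and directed. Genus means Euler genus. In a tree decomposition, an \emph{adhesion set} is the intersection of two adjacent bags. The \emph{torso} of a bag is the graph it induces, with its adhesion sets made into cliques. Let $\V_h$ be the class of graphs that have a tree decomposition in which every torso has genus at most $h$ after deleting at most $h$ vertices. This class is closed under subgraphs.

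The \emph{shallow vortex grid} of order $t$ is the cylindrical grid with $t$ concentric cycles of length $4t$, with the edges $u_{4i-3}u_{4i-1}$ and $u_{4i-2}u_{4i}$ added for $1\le i\le t$, where $u_1,\dots,u_{4t}$ is the innermost cycle.

\begin{theorem}[Thilikos--Wiederrecht \cite{TW24}]\label{thm:tw}
For every minor $H$ of a shallow vortex grid there is an $h$ such that all $H$-minor-free graphs lie in $\V_h$.
\end{theorem}

So it suffices to prove Theorem~\ref{thm:main} for $\V_h$.

The class $\FLNL$ consists of the functions computable in logspace with an $\NL$ oracle. It is closed under composition, and its predicates lie in $\NL$ \cite{Imm88,Sze88}. It contains the computation of a shortest path between two vertices, with ties broken lexicographically. We call that path \emph{canonical}. We use four further facts.
\begin{itemize}
\item For fixed $g$, one can test in logspace whether a graph has genus at most $g$, and if so compute an embedding \cite{EK14}.
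\item The word problem of a free group is in logspace \cite{LZ77}. So is free reduction: repeatedly skip the longest trivial factor that starts at the current position, and output the next letter.
\item A satisfiable $2$-CNF formula has a \emph{canonical model} computable in $\FLNL$. Give each literal the key consisting of the number of literals it reaches in the implication graph, followed by the least literal of its strong component. Make a literal true if its key is smaller than that of its negation (cf.\ \cite{APT79}).
\item Any sequence of $|\Gamma|$ elements of $\Gamma$ has a nonempty subsequence with sum zero, since two of its partial sums coincide.
\end{itemize}

\section{Overview and Technical Ingredients}

The algorithm has two phases. The first computes a tree decomposition whose torsos lie on surfaces, apart from a few apex vertices. The second traverses it nondeterministically. At each node it guesses how the solution meets the apices and a few special children, and is left with the following problem.

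\begin{definition}
A \emph{surface instance} consists of a connected graph $G$, possibly with parallel arcs, cellularly embedded in a closed surface of genus at most $g$. Each of its terminals $s_1,t_1,\dots,s_k,t_k$ has degree one and a non-terminal neighbour. Some arcs are \emph{blocked}, and solutions may not use them. The label of $P_i$ is the sum of given \emph{turn labels} $\lambda_i(a,a')\in\Gamma$ over its pairs of consecutive arcs. A solution is good if its total label lies in the target set $Z$.
\end{definition}

\begin{theorem}\label{thm:surface}
For fixed $g$, $k$ and $\Gamma$, one can find a good solution of a surface instance, or report that there is none, in $\FLNL$.
\end{theorem}

\paragraph{Why labels need two arguments.}
A model of our formula describes $k$ paths together with some cycles. The label of this whole flow changes additively between models, but the cycles must not be counted. For example, a path may have to make a long excursion to reach the only odd arc, while a model reaches the same arc with a small cycle. Switches deal with this. They are not enough by themselves, because the paths can block one another all the way around a closed curve, so that no part can move alone. Such simultaneous moves turn out to be additive, and a zero-sum argument bounds how many of them we need.

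\subsection{Disjoint Paths as 2-SAT}

Let $\Sigma$ be the surface with the terminals removed. Its universal cover is a plane. We orient this plane and lift $G$ to it, so that terminal arcs lift to rays going to infinity. The deck group $\pi$ acts freely on the lifted faces, arcs and vertices. When we discuss walls and placements, faces, arcs and vertices are the lifted ones.

Fix a solution $L$. The lifts of its paths are disjoint lines, each separating the plane. We call them \emph{walls}. Let $T$ be the tree with a node for each region between walls and an edge for each wall, and identify each wall with its edge. Every edge has a left end and a right end. The group $\pi$ acts on $T$, and only the identity fixes an edge. Let $y_L$ map each face to the region containing it.

\begin{definition}
A \emph{placement} is a map $y$ from faces to nodes of $T$ that commutes with $\pi$ and satisfies the following.
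\begin{itemize}
\item[(P1)] Faces that share a vertex are mapped to equal or adjacent nodes.
\item[(P2)] If the two faces of an arc $a$ are mapped to the two ends of a wall $W$, then $a$ is not blocked and its left face is mapped to the left end. We say that $a$ \emph{carries} $W$.
\item[(P3)] The map $y$ agrees with $y_L$ on the faces of terminal arcs.
\end{itemize}
The \emph{flow} of $W$ is the set of arcs that carry $W$.
\end{definition}

The map $y_L$ is a placement. Conversely, every placement gives a solution.

\begin{lemma}\label{lem:flows}
In a placement, the flows of distinct walls are vertex-disjoint, and the flow of $W$ contains a path from the first ray of $W$ to the last.
\end{lemma}
\begin{proof}
At a vertex of the flow of $W$, some faces are mapped to each end of $W$. By (P1), all faces there are mapped to the ends of $W$. This gives disjointness. The flow is finite, since it contains at most one arc from each orbit of $\pi$. By (P2), its arcs alternate between entering and leaving around each vertex. By (P3), its only rays are those of $W$. Hence it contains the required path.
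\end{proof}

It follows that the flows project injectively onto $k$ disjoint subgraphs of $G$. Any choice of an $s_i$--$t_i$ path in each of them is a solution. We say that these solutions are \emph{contained} in $y$.

A \emph{half-tree} is a component of $T$ minus an edge, and its \emph{root} is its end of that edge. For a face $F$ and a half-tree $U$, the literal $[F\in U]$ states that $y(F)\in U$. Its negation is the literal of the complementary half-tree. We identify $[F\in U]$ with $[\gamma F\in\gamma U]$ for $\gamma\in\pi$. Conditions (P1)--(P3) are equivalent to the following clauses and their contrapositives.
\begin{itemize}
\item[(C1)] $[F\in U]\Rightarrow[F'\in U']$, whenever $U\subsetneq U'$ and $F,F'$ are equal or share a vertex. We call these implications \emph{strict}.
\item[(C2)] $[F\in U]\Rightarrow[F'\in U]$, whenever $F,F'$ are the two faces of an arc, and either the arc is blocked, or $F$ is its right face and $U$ is the left side of a wall.
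\item[(C3)] Unit clauses that fix $y$ on the faces of terminal arcs.
\end{itemize}
To get a finite formula, choose finite subtrees $D_F\ni y_L(F)$ with $D_{\gamma F}=\gamma D_F$, and require $y(F)\in D_F$. A literal $[F\in U]$ then becomes a constant unless the edge of $U$ lies in $D_F$. We call the resulting $2$-CNF formula a \emph{formula for $L$}. The clauses (C1) with $F=F'$ ensure that an assignment selects one node of each $D_F$. So the models are exactly the placements with $y(F)\in D_F$ for all $F$.

\begin{lemma}\label{lem:formulas}
For fixed $g$ and $k$, one can compute in logspace a list of $2$-CNF formulas that includes a formula for every solution $L$. The faces and walls in each formula are named by reduced words, and the flows of a model can be read off in logspace.
\end{lemma}

The idea is that $y_L(F)$ is determined by the order in which the paths cross a fixed simple curve leading to $F$. After cancellation, only polynomially many such orders are possible. The proof is in Appendix~\ref{app:formulas}. Lemmas~\ref{lem:flows} and~\ref{lem:formulas} already put the unlabelled problem in $\NL$.

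\subsection{Switches and Labels}

\begin{definition}
A \emph{switch} is a pair of internally disjoint unblocked paths $Q,Q'$ of $G$, both from a vertex $b$ to a vertex $e$, whose union bounds a closed disc in $\Sigma$ that contains no other unblocked path from $b$ to $e$. To \emph{flip} the switch in a solution is to replace the subpath $Q$ by $Q'$, provided that the result is again a solution.
\end{definition}

\begin{lemma}\label{lem:sides}
One can compute in $\FLNL$ a list of paths that includes both sides of every switch.
\end{lemma}

This is proved in Appendix~\ref{app:switches}.

Next, fix a constant $c$. Take a satisfiable formula from Lemma~\ref{lem:formulas} and at most $c$ of its literals. Change the canonical model by making true every literal that these reach in the implication graph. If the result is a model, take the canonical path in each projected flow. We call the families of paths obtained in this way \emph{candidates}. They can all be listed in $\FLNL$.

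\begin{lemma}\label{lem:dichotomy}
There is a constant $c=O((g+k)|\Gamma|)$ with the following property. If a surface instance has a good solution, then either some candidate is a good solution, or some flip turns a good solution into one that is not good.
\end{lemma}

We outline the proof, which is in Appendix~\ref{app:dichotomy}. Take a model that contains a good solution and is as close as possible to the canonical model. Consider the minimal ways of moving it closer still. If in one of them no wall moves onto the old position of another, then it decomposes into flips, and one of these must destroy goodness. Every other minimal move runs around a non-contractible curve. If there are many such moves, then some lie in disjoint annuli and their effects on the label cancel. If there are few, then one literal from each determines the model.

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
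We first test all candidates. Then we try all choices of an index $i$, two paths $Q,Q'$ from the list of Lemma~\ref{lem:sides} with common ends $b,e$, an arc $a$ entering $b$, and an arc $a'$ leaving $e$. For each choice we form a \emph{reduced instance} as follows.
\begin{enumerate}
\item Block all arcs incident with a vertex of $Q\cup Q'$, except $a$ and $a'$.
\item Attach a new sink to $b$ and a new source to $e$. Replace the $i$th pair by two pairs, one from $s_i$ to the new sink and one from the new source to $t_i$. Both use $\lambda_i$, and turns involving the new arcs get label $0$.
\item Let $\mu,\mu'$ be the $\lambda_i$-labels of $aQa'$ and $aQ'a'$. Set $Z'=(Z-\mu)\cup(Z-\mu')$.
\end{enumerate}
If $|Z'|>|Z|$, we solve the reduced instance recursively. We insert $Q$ or $Q'$ into the answer, and return the result if it is a good solution. As every output is checked, the algorithm is sound.

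Suppose that there is a good solution but no good candidate. By Lemma~\ref{lem:dichotomy}, flipping some switch $(Q,Q')$ destroys the goodness of some solution. Let $a,a'$ be the arcs of that solution before and after $Q$. What remains after removing $Q$ solves the reduced instance, and its label lies in $Z-\mu$ but not in $Z-\mu'$. These two sets have the same size, so $|Z'|>|Z|$. By induction the recursive call returns a good solution of the reduced instance. Inserting one of $Q,Q'$ turns it into a good solution of the original.

The target set grows at each call, so the recursion has depth at most $|\Gamma|$, and there are never more than $k+|\Gamma|$ pairs. The algorithm is therefore a composition of a constant number of $\FLNL$ functions.
\end{proof}

\subsection{Tame Decompositions}

\begin{definition}
A \emph{tame decomposition} with parameters $(d,h)$ is a rooted tree decomposition together with an \emph{apex set} $A_x$ of at most $d$ vertices in the bag $B_x$ of each node $x$, such that:
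\begin{itemize}
\item $A_x$ contains the adhesion set between $x$ and its parent;
\item the adhesion set of each child of $x$ has at most three vertices outside $A_x$;
\item the torso of $B_x$, with $A_x$ deleted, has genus at most $h$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:decomp}
For every $h$ there is a $d$ such that a tame decomposition with parameters $(d,h)$ can be computed in $\FLNL$ for all graphs in $\V_h$.
\end{lemma}

The proof, in Appendix~\ref{app:decomp}, gives a local rule that determines a bag from its adhesion set. The tree is then found by reachability, in the spirit of \cite{EJT10}.

\section{Main Algorithm}

\subsection{Phase I}

Compute the decomposition of Lemma~\ref{lem:decomp}. Add the terminals to every bag and every apex set, and increase $d$ accordingly. Let $S_x$ be the adhesion set between $x$ and its parent. For the root, let it be the set of terminals. Assign each arc to the highest node whose bag contains both its ends. Let $G_x$ consist of the arcs assigned to $x$ and its descendants.

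A \emph{passage} of $x$ is a path in $G_x$ that has both ends, and no inner vertex, in $S_x$. For each node and each ordered pair of ends, compute the canonical passage if there is one.

A \emph{request} at $x$ consists of an element $\delta\in\Gamma$ and a set of ordered pairs in $S_x$ that form a union of disjoint paths. Each pair has an index $i\le k$. The request is \emph{feasible} if its pairs can be joined by internally disjoint passages whose labels sum to $\delta$, where a pair with index $i$ uses $\lambda_i$. There are only constantly many requests at each node. We must decide whether, for some $\delta\in Z$, the request with pairs $(s_i,t_i)$ is feasible at the root.

Consider passages that fulfil a request at $x$, and a child $z$ in which they use no arc incident with $A_x$. Since $|S_z\setminus A_x|\le3$, they use at most two passages of $z$. If they use two, these are consecutive on one path, going from $u$ to $w$ and from $w$ to $v$. We call the use of $z$ \emph{standard} if it is one of the following:
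\begin{itemize}
\item nothing, or a single canonical passage;
\item the canonical passages from $u$ to $w$ and from $w$ to $v$, where $z$ has no passage from $u$ to $v$.
\end{itemize}
If $z$ has no passage from $u$ to $v$, then any passages from $u$ to $w$ and from $w$ to $v$ meet only in $w$. So every use of such a child can be replaced by a standard one, without affecting the other children.

\begin{lemma}\label{lem:standard}
A feasible request at $x$ can be fulfilled so that all but at most $2d+|\Gamma|$ children of $x$ are used in a standard way.
\end{lemma}
\begin{proof}
Fulfil the request with as few non-standard children as possible. At most $2d$ children contain a used arc incident with $A_x$. Making any other child standard changes the label by some element of $\Gamma$, and these changes add up. If there were $|\Gamma|$ such non-standard children, we could make a nonempty set of them standard without changing the label.
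\end{proof}

\subsection{Phase II}

To verify a request at $x$, the machine proceeds as follows.
\begin{enumerate}
\item Guess at most $2d+|\Gamma|$ \emph{special} children. Let $Y$ be the union of $A_x$ and their adhesion sets.

\item Form the \emph{skeleton} on the vertex set $B_x$. It has the arcs assigned to $x$. For each other child $z$, it also has one arc for each canonical passage of $z$ with ends outside $A_x$, labelled like that passage. Two arcs $uw$ and $wv$ from the same child form a \emph{clash} if that child also has a passage from $u$ to $v$. A clash stands for the canonical passage from $u$ to $v$, and gets a turn label that corrects the sum of its two arc labels accordingly.

\item Guess the sequence of vertices of $Y$ on each requested passage. These sequences must be disjoint, and avoid $S_x$, except at their ends. Call a pair of consecutive vertices a \emph{link}. Assign each link either to the skeleton or to a special child whose adhesion set contains it. Guess how $\delta$ splits among the skeleton and the special children.

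\item Guess the first and last arcs of the path for each skeleton link. Reject if two of these form a clash at a vertex of $Y$. Links with a single arc are checked directly. For the others, delete $Y$ from the skeleton, attach the guessed arcs as terminal arcs, and apply Theorem~\ref{thm:surface}.

\item Verify the resulting request at each special child.
\end{enumerate}

The graph in step 4 has genus at most $h$. It is obtained from a subgraph of the torso minus $A_x$ by adding parallel and pendant arcs. We make it connected with blocked arcs, and we move each arc label onto an adjacent turn.

\paragraph{Correctness.}
If the request is feasible, take the passages given by Lemma~\ref{lem:standard} and declare the non-standard children special. Cutting the passages at $Y$ gives an accepting sequence of guesses, with no clashes at all.

Conversely, suppose that the machine accepts. Two used skeleton arcs from the same child share a vertex, so they are consecutive. Either they form a clash inside a link, or their canonical passages meet only in that vertex. Replace clashes and the remaining skeleton arcs by the passages they stand for. Together with the passages of the special children, this fulfils the request with the correct label.

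\paragraph{Space.}
Steps 1--4 take $O(\log n)$ space, and only the requests for the special children need to be kept afterwards. We store them using the size ordering of Lindell \cite{Lin92}. Let $|x|$ be the number of nodes in the subtree of $x$. Rank the children of $x$ by non-increasing size, and process the special ones from the smallest to the largest.

While we work in a child $z$, each pending child has rank at most that of $z$, which is at most $|x|/|z|$. If $|z|\le|x|/2$, we push the ranks and requests of the pending children onto a stack. This takes $O(\log(|x|/|z|))$ bits. If $|z|>|x|/2$, nothing is pending and we push nothing. On finishing a node we walk up the tree, popping one entry at each edge of the first kind. The sizes of the entries telescope to $O(\log n)$.

Hence the problem is in $\NL$. To find a solution, compute a canonical accepting path in the configuration graph, and output the arcs chosen in step 4 along it, expanded as above. This proves Theorem~\ref{thm:main}. \qed

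\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:formulas}}\label{app:formulas}

Let $\alpha_1,\dots,\alpha_r$ be disjoint simple curves in $\Sigma$, each running from a puncture to a puncture and each with a chosen positive side. The \emph{crossing word} of another curve records $g_j$ or $g_j^{-1}$ at each crossing of $\alpha_j$, according to its direction. We regard it as an element of the free group $\mathbb F_r$. The following is a form of Schrijver's enumeration of homology types \cite{Sch94}.

\begin{lemma}\label{lem:words}
Fix $g$, $k$ and $r$. Given $N$ in unary, one can compute in logspace a set $\W\subseteq\mathbb F_r$ that contains the crossing word of every compact simple curve $Q$ with every such system that $Q$ crosses at most $N$ times.
\end{lemma}
\begin{proof}
Cut $\Sigma$ open along $Q$, and mark the two ends of $Q$. The curves $\alpha_j$ fall into \emph{pieces} with both ends on $Q$, and at most $2r$ parts that run to a puncture. Suppose that a piece cuts off a disc with no puncture or marked point. Pushing an innermost such piece across $Q$ removes two adjacent inverse letters. So we may assume that there is no such piece.

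Call two pieces parallel if they bound a rectangle with no puncture or marked point. By Euler's formula there are $O(g+k)$ parallel classes. The ends of the pieces in a class occupy two intervals of consecutive crossings, each on one side of $Q$, and are matched in the same or in the reverse order.

For each class, record these intervals, their sides, the order, and whether the pieces preserve the sign of a crossing. For each $\alpha_j$, record the position, side and sign of its first crossing. These data take $O(\log N)$ bits. We can recover the letter at any position in logspace by following each $\alpha_j$ from its first crossing. Let $\W$ consist of the reduced forms of all words produced in this way.
\end{proof}

\paragraph{Naming the tree.}
Let $L$ be a solution, and let $g'\le g$ be the genus of the surface. The paths of $L$ do not separate the surface, so the dual graph has a spanning tree that crosses none of them. The edges it does not cross form a connected spanning subgraph $K\supseteq L$ with $|V(G)|-1+g'$ edges, whose complement is a disc.

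Choose a spanning forest of $K$ that has one terminal in each component and contains all arcs of $L$ except the $k$ sink arcs. There remain $r=2k-1+g'$ edges of $K$. Extend each of them along the forest to a curve between terminals. Drawn side by side, these curves $\alpha_1,\dots,\alpha_r$ are disjoint and cut $\Sigma$ into a disc, and we may take $\alpha_i=P_i$ for $i\le k$. Each runs along an edge of $G$ at most twice. So Lemma~\ref{lem:words}, with $N=2r|E(G)|$, applies to every simple path in the dual graph.

Fix a base face. Since the $\alpha_j$ cut $\Sigma$ into a disc, crossing words identify $\pi$ with $\mathbb F_r$. Put $\Lambda=\langle g_{k+1},\dots,g_r\rangle$. The nodes of $T$ are the cosets $w\Lambda$. Its edges join $w\Lambda$ to $wg_i\Lambda$, for $w\in\mathbb F_r$ and $i\le k$. The group acts by left multiplication. The left end of an edge is determined by $k$ signs and by the homomorphism $\mathbb F_r\to\{\pm1\}$ that records which deck transformations reverse orientation. We name a coset by its shortest word. Then the group action and paths in $T$ are computable in logspace.

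\paragraph{The guesses.}
Now fix a spanning tree of the dual graph, independent of $L$. Lift it at the base face to get a \emph{fundamental set} of faces. For $F$ in this set, $y_L(F)=w\Lambda$, where $w\in\W$ is the crossing word of the tree path to $F$. We therefore let $D_F$ be the subtree spanned by $\{w\Lambda:w\in\W\}$, which has polynomial size.

Crossing an edge $a$ of $G$ from a fundamental face leads to a translate of a fundamental face by some $\gamma_a\in\pi$. If the dual tree crosses $a$, then $\gamma_a=1$. The other edges form a connected spanning subgraph. Repeatedly prune its non-terminal leaves. Pruned edges also have $\gamma_a=1$, since the corresponding dual cycle bounds a disc without terminals. What remains consists of $O(g+k)$ paths, and along each of them $\gamma_a$ is constant up to the direction of crossing. Each $\gamma_a$ has the form $w_1w_2w_3^{-1}$ with $w_1,w_3\in\W$ and $w_2$ of length at most $2r$.

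We enumerate all choices for these $O(g+k)$ group elements, for the orientation data, and for the values of $y_L$ on the faces of terminal arcs. There are polynomially many choices.

\paragraph{The clauses.}
By symmetry under $\pi$, it suffices to write the clauses whose first face $F$ is fundamental. A face $F'$ that shares a vertex with $F$ is a translate of a fundamental face by a product of elements $\gamma_a^{\pm1}$, which we read off by turning around that vertex. Let $D^+$ be the smallest subtree containing $D_F$ and $D_{F'}$. It has polynomial size. A clause (C1) or (C2) for $F,F'$ that involves an edge outside $D^+$ holds automatically, because $y(F)$ and $y(F')$ lie on the same side of that edge.

So the formula can be written in logspace, and for the correct choices it is a formula for $L$. An arc carries a lift of $P_i$ exactly when its two faces are separated by an edge of $T$ with letter $g_i$. This lets us read off the flows. \qed

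\subsection{Proof of Lemma~\ref{lem:sides}}\label{app:switches}

Let $(Q,Q')$ be a switch from $b$ to $e$. Form an instance with a single pair, by attaching a new source to $b$ and a new sink to $e$, both outside the disc. Block all other arcs at $b$ and $e$, except the first and last arcs of $Q$. There are polynomially many instances of this form. We try all of them, with all formulas from Lemma~\ref{lem:formulas}. Consider the correct choice, in which $Q$ together with the two terminal arcs is the solution $L$. Fix a wall $W$. The disc lifts to one side of $W$. We try both sides, so assume that it is the right side.

A \emph{detour} is an unblocked path that leaves $W$ to the right and first returns to it at a later vertex. There is no detour. Indeed, it would start at an inner vertex of the lift of $Q$ and enter the disc. It would next meet the boundary of the disc at a later inner vertex of $Q$, or at an inner vertex of $Q'$. In both cases the disc would contain a third path from $b$ to $e$.

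Consider a path between the two rays of $W$ in which every arc is unblocked and has its right face on the right of $W$. If it differed from $W$, it would contain a detour at the first point where it leaves $W$. So it equals $W$.

Let $R$ be the set of faces that every model places on the right side of $W$. Let $\partial R$ be the set of arcs whose right face is in $R$ and whose left face is not. These arcs are unblocked by (P2). Since $y_L$ is a model, $R$ lies on the right of $W$. Hence $\partial R$ contains no path between the two rays other than $W$.

It does contain $W$. Otherwise, some model $y$ places the right face of an arc $a$ of $W$ on the left side. Consider the faces placed on the left side by $y$ or by $y_L$. Every arc on the boundary of this set carries $W$ in one of the two models. As in Lemma~\ref{lem:flows}, these arcs contain a path between the two rays. Its arcs have their right faces on the right of $W$, and it avoids $a$, a contradiction.

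Membership in $R$ asks whether a literal is forced, which is decidable in $\NL$. Each arc of $\partial R$ carries $W$ in some model. So it has the form $\gamma^{-1}a$, where $a$ borders a fundamental face and $\gamma W$ is one of the polynomially many edges of the corresponding tree $D^+$. The name of that edge determines $\gamma$. We can thus write down $\partial R$, naming its vertices by reduced words, find the path, and project it to get $Q$. \qed

\subsection{Proof of Lemma~\ref{lem:dichotomy}}\label{app:dichotomy}

We first show when two solutions are connected by flips.

\begin{lemma}\label{lem:flips}
Let $L_1,L_2$ be solutions. Suppose that each wall $W$ has the same two rays as a lifted path $P_W$ of $L_1$ and a lifted path $P'_W$ of $L_2$, and that the sets $P_W\cup P'_W$ are pairwise disjoint. Then a sequence of flips turns $L_1$ into $L_2$.
\end{lemma}
\begin{proof}
Let $\Omega_W$ consist of $P_W\cup P'_W$ and the bounded regions that it encloses. The sets $P_W\cup P'_W$ are disjoint, connected and unbounded, so the sets $\Omega_W$ are disjoint too. Hence each $\Omega_W$ projects injectively to $\Sigma$. Any change of one path inside $\Omega_W$ projects to a change of solution.

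Any path $P$ can be turned into any path $P'$ with the same ends by replacing one segment at a time. Indeed, let $b$ be the end of their common prefix, follow $P'$ until it next meets $P$, at $e$, and substitute this segment for $P[b,e]$. The common prefix grows.

Apply this to $P_W$ and $P'_W$. In each step, the old and new segments $Q,Q'$ bound a disc $\Delta\subseteq\Omega_W$. The rest of the current path lies outside $\Delta$, since it leads to infinity without meeting the boundary. If $\Delta$ contains no third unblocked path from $b$ to $e$, the step is a flip. If it contains such a path $Q''$, turn $Q$ into $Q''$ and $Q''$ into $Q'$ in the same way. The discs of these steps are properly contained in $\Delta$, so we finish by induction on the number of faces.
\end{proof}

Now assume that there is a good solution $L$, and that no flip turns a good solution into one that is not good. Let $y^0$ be the canonical model of the formula for $L$ in our list. For a model $y$, let $X(y)$ be the set of literals that are true in $y$ and false in $y^0$. Among the models that contain a good solution, choose $y$ with $X=X(y)$ minimal. By Lemmas~\ref{lem:flows} and~\ref{lem:flips}, every solution contained in $y$ is good.

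A \emph{source} is a strong component of the implication graph on $X$ that is not entered by any implication from the rest of $X$. Choose one literal in each source. These literals reach all of $X$, and reach only literals that are true in $y$. So forcing them turns $y^0$ into $y$. It therefore suffices to show that there are $O((g+k)|\Gamma|)$ sources.

\paragraph{Removing sources.}
Reset all literals of a union of sources to their values in $y^0$. The result is a model. To see this, suppose that an implication $\ell\Rightarrow\ell'$ is violated. Passing to the contrapositive if necessary, we may assume that $\ell'$ was reset from true to false. Then $\ell$ is false in $y^0$, and it is now true, so it lies in $X$ and was not reset. This contradicts the definition of a source. We write $y-\A$ for the model obtained by removing a source $\A$.

If $y(F)\ne y^0(F)$, the \emph{top literal} of $F$ is the literal $[F\in U]\in X$ for which $U$ has root $y(F)$. By (C1) it implies all other literals of $F$ in $X$. So a source that contains a literal of $F$ contains its top literal. We then say that $F$ \emph{belongs} to that source. Each face belongs to at most one source, and removing a source changes only the faces that belong to it. Since sources are strongly connected, the closures in $\Sigma$ of the faces belonging to a source form a connected set.

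\paragraph{Every source contains a strict implication.}
Let $\A$ be a source. By minimality, $y-\A$ contains no good solution. So by Lemma~\ref{lem:flips}, some vertex $v$ lies on the flow of a wall $W$ in $y$ and on the flow of another wall $W'$ in $y-\A$.

Let $U$ be the side of $W$ away from $W'$, and let $U'$ be the side of $W'$ that contains $W$. Then $U\subsetneq U'$. In $y$, some face $F$ at $v$ lies in $U$, and all faces at $v$ lie in $U'$. In $y-\A$, no face at $v$ lies in $U$, and some face $F'$ at $v$ lies outside $U'$. Hence $[F\in U]\Rightarrow[F'\in U']$ is a strict implication inside $\A$.

\paragraph{A curve for each source.}
Start at any top literal of $\A$, and walk backwards inside $\A$ along a route that contains a strict implication. Suppose that we step from a top literal $[F'\in U']$ back to a literal $[F\in U]$ that is not top. Then the top literal of $F$ has a half-tree properly contained in $U\subseteq U'$. So it strictly implies $[F'\in U']$, and we step to it instead and stop. In either case we obtain a backward walk through top literals that contains a strict step. Repeating this yields a closed walk through top literals of $\A$ that contains a strict step. Take a shortest one.

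Draw this walk as a closed curve $\theta_\A$ through the corresponding faces of $G$. It crosses the shared arc at a step of type (C2), and passes through the shared vertex at a strict step. Follow a lift of the curve. At a step of type (C2), the value of $y$ stays the same, since it is the root of the same half-tree. At a strict step the half-tree grows, and by (P1) the value of $y$ crosses exactly one edge. So $y$ moves along a two-way infinite path of $T$. It follows that $\theta_\A$ is not contractible, and that
\begin{equation}\label{eq:once}
\text{each lift of $\theta_\A$ meets the flow of each wall in at most one point, a vertex.}
\end{equation}

Consider a strict step $[F\in U]\Rightarrow[F'\in U']$ of the curve, at a vertex $v$. Since $y^0(F')\notin U'$, clause (C1) shows that $y^0$ places every face at $v$ outside $U$. Let $F''$ be any face at $v$ with $y(F'')\ne y^0(F'')$. By (P1) there are two cases.
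\begin{itemize}
\item If $y(F'')=y(F)$, then its top literal is $[F''\in U]$. This implies $[F'\in U']$, and so lies in $\A$.
\item If $y(F'')=y(F')$, then the half-tree of its top literal properly contains $U$. So that literal is implied by $[F\in U]$.
\end{itemize}
In neither case does $F''$ belong to a source other than $\A$. Hence
\begin{equation}\label{eq:private}
\text{$\theta_\A$ avoids the closure of every face that belongs to another source.}
\end{equation}

The curve $\theta_\A$ is simple. If it repeated a face, the walk would split into two shorter closed walks, one with a strict step. Suppose that it repeats a vertex, and lift both steps to the same vertex $v$. They cross the same wall, and in the same direction, because $y^0$ places all faces at $v$ outside $U$. By (C1) we can exchange the heads of the two steps. This again splits the walk into shorter closed walks with strict steps.

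\paragraph{There are few sources.}
By \eqref{eq:private}, the curves of distinct sources are disjoint. Among disjoint non-contractible simple closed curves in $\Sigma$, at most $g$ are one-sided, and the others fall into $O(g+k)$ isotopy classes. Suppose that the number of sources exceeds a suitable $c=O((g+k)|\Gamma|)$. Then $3|\Gamma|$ of the curves lie one after another in an annulus of $\Sigma$.

Group them into consecutive triples. Let $\Theta_j$ be the closed annulus between the outer curves of the $j$th triple, and let $\A_j$ be the source of its middle curve. The annuli $\Theta_j$ are disjoint. By \eqref{eq:private} and connectedness, the closures of all faces belonging to $\A_j$ lie in the interior of $\Theta_j$.

Let $L_0$ be a good solution contained in $y$, and let $L_j$ be any solution contained in $y-\A_j$. Each lift of $\Theta_j$ is a strip. The flows along its two boundary lines are the same in $y$ and in $y-\A_j$. Apply \eqref{eq:once} to these lines. If the two rays of a wall lie on the same side of the strip, then its paths in $L_0$ and $L_j$ do not enter the interior of the strip. Otherwise each of them crosses the strip in a single subpath, and these subpaths have the same ends.

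So we may replace the parts of $L_0$ inside $\Theta_j$ by those of $L_j$. Let $\delta_j$ be the resulting change of label. As the annuli are disjoint, we can make these replacements for any set $I$ of indices at once. The label then changes by $\sum_{j\in I}\delta_j$, and the new solution is contained in the model obtained from $y$ by removing all $\A_j$ with $j\in I$. For some nonempty $I$ this sum is zero. This contradicts the minimality of $X$. \qed

\subsection{Proof of Lemma~\ref{lem:decomp}}\label{app:decomp}

In this proof all graphs are undirected. Put $m=4h+6$ and $s=2m+2$. The root has an empty bag, and its children are the components of $G$. Every other node is a connected vertex set $C$ whose neighbourhood $S$ has at most $s$ vertices. We name it by $S$ and the least vertex $v_0$ of $C$.

We give an $\FLNL$ rule that assigns to such a node a bag $B\subseteq C\cup S$ and an apex set $A\subseteq B$, both containing $S\cup\{v_0\}$. The children are the components of $C\setminus B$, and we check that each has at most $s$ neighbours. The nodes reachable from the root then form the decomposition.

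Let $G'=G[C\cup S]$. Call a vertex set \emph{heavy} if it contains more than $s/2$ vertices of $S$, and \emph{light} otherwise. Any two heavy sets intersect. So every tree decomposition of a subgraph of $G'$ has a bag whose removal leaves only light components.

Suppose first that some set $Y$ of at most $m$ vertices leaves only light components in $G'$. Take $B=A=S\cup Y\cup\{v_0\}$. Each child has at most $m+1+s/2=s$ neighbours, and we are done. From now on we assume that $G'-Y$ has a heavy component whenever $|Y|\le m$.

\paragraph{The bag for a given set of apices.}
Let $A_0$ be any set of at most $4h$ vertices of $G'$, and put $J=G'-A_0$. By Tutte's theorem \cite{Tut66}, $J$ has a tree decomposition with adhesion sets of size at most two, in which every torso has at most three vertices or is a $3$-connected topological minor of $J$. Some bag leaves only light components, and by our assumption it has more than three vertices. Let $J_3$ be its torso. Every component of $J-V(J_3)$ is light and has at most two neighbours, which are adjacent in $J_3$. The vertex set of $J_3$ is determined by any three of its vertices: it consists of those not separated from any of the three by at most two other vertices. So we can find $J_3$ by trying all triples.

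For $Y\subseteq V(J)$ with $|Y|\le6$, let $R(Y)$ be the set of vertices of $J_3$ in the heavy component of $J-Y$. This set is nonempty, and shrinks as $Y$ grows. If $Y\subseteq V(J_3)$, it lies in one component of $J_3-Y$.

Let $N(X)$ denote the neighbourhood of $X$ in $J_3$. A \emph{cell} is a nonempty set $X\subseteq V(J_3)$ with $|N(X)|\le3$ and $X\cap R(N(X))=\emptyset$. By $3$-connectivity, every cell has exactly three neighbours. The properties of $R$ give the following test.
\begin{quote}
$(*)$ If $X\ne\emptyset$, $|N(X)|\le3$, and $R(Y)$ avoids $X$ for some $Y\supseteq N(X)$ with $|Y|\le6$, then $X$ is a cell.
\end{quote}

Let $X,X'$ be distinct maximal cells. Applying $(*)$ with $Y=N(X)\cup N(X')$ shows that $|N(X\cup X')|\ge4$. If they intersected, then $|N(X\cap X')|\ge3$, contradicting
\[
|N(X\cup X')|+|N(X\cap X')|\le|N(X)|+|N(X')|=6 .
\]
So they are disjoint. Moreover $|N(X)\cap X'|+|N(X')\cap X|\le2$, so at most one edge joins them. (Such edges correspond to Grohe's crossedges \cite{Gro16}.)

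To each neighbour $v$ of a maximal cell $X$ assign a \emph{port}. It is $v$ itself if $v$ lies in no cell, and otherwise the unique neighbour of $v$ in $X$. Let $B_0$ consist of all ports and all vertices of $J_3$ that lie in no cell. Let $M$ be the graph $J_3[B_0]$ with the at most three ports of each maximal cell made into a clique.

Consider a component of $J-B_0$. Either it is a component of $J-V(J_3)$, or it meets a maximal cell $X$, avoids $N(X)$, and has only ports of $X$ as neighbours. In both cases it is light, and its neighbours form a clique of $M$ with at most three vertices.

Take $A=A_0\cup S\cup\{v_0\}$ and $B=A\cup B_0$. Each child has at most $3+4h+1+s/2\le s$ neighbours, at most three of them outside $A$. The torso of $B$ minus $A$ is a subgraph of $M$. All of this is computable in $\FLNL$, since a maximal cell is determined by its three neighbours. Our rule uses the first $A_0$ for which $M$ has genus at most $h$. It remains to show that there is one.

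\paragraph{A good set of apices.}
Call $(A_0,K)$ a \emph{witness} if the following hold, with $J=G'-A_0$:
\begin{itemize}
\item $K$ is a simple graph on a subset of $V(J)$, and contains $J[V(K)]$;
\item $K$ has genus $g_K\le h$, and $|A_0|\le4h-3g_K$;
\item every component of $J-V(K)$ is light, and its neighbours in $J$ form a clique of $K$.
\end{itemize}
Since $G'\in\V_h$, a bag that leaves only light components gives a witness. Choose a witness with $|V(K)|$ minimum. By our assumption, $|V(K)|>6$.

Let $\tau$ be a triangle of $K$, or the empty set. The heavy component of $J-\tau$ meets $V(K)$ inside a single component $K'$ of $K-\tau$. Restricting $K$ to $K'\cup\tau$ gives a witness. So $K-\tau$ is connected.

Embed $K$ in a surface of genus $g_K$. If a triangle $\tau$ were non-contractible, then $K-\tau$ would have smaller genus, and $(A_0\cup\tau,K-\tau)$ would be a smaller witness. So every triangle bounds a disc, and one of its two sides contains no vertex. If that side is not the disc, then $K$ is planar and the surface is a sphere. Hence every triangle bounds a face. In a $K_4$ all of whose triangles are faces, every vertex has degree three. As $K$ is connected and has more than four vertices, it contains no $K_4$.

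Let $K^+$ be obtained from $K$ by placing a new vertex $f_\tau$ in a face bounded by each triangle $\tau$, adjacent to its three corners. It has genus at most $h$.

\paragraph{The genus of $M$.}
Construct $J_3$ and $M$ for this $A_0$, and fix a subdivision of $J_3$ in $J$. For a clique $\tau$ of $K$, let $D_\tau$ be the union of the components of $J-V(K)$ with neighbourhood $\tau$. Put $X_\tau=D_\tau\cap V(J_3)$.

Each subdivided edge from $X_\tau$ to another vertex of $J_3$ passes through or ends in $\tau$, and each vertex of $\tau$ accounts for at most one neighbour of $X_\tau$. So $|N(X_\tau)|\le|\tau|$. Since $D_\tau$ consists of light components of $J-\tau$, we can apply $(*)$ with $Y=N(X_\tau)\cup\tau$. It shows that $X_\tau$ is empty or a cell. In the latter case $\tau$ is a triangle, and $X_\tau$ lies in one maximal cell.

Identify each nonempty $X_\tau$ to the single vertex $f_\tau$, and discard loops. The resulting graph is a topological minor of $K^+$. Indeed, on each subdivided edge we can omit the inner vertices outside $K$, because the neighbours of each component of $J-V(K)$ form a clique.

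Every component of a maximal cell is adjacent to all three of its neighbours. In particular, a maximal cell that is adjacent to another one is connected. Keep one component of each maximal cell, contract it to a vertex, and delete the other components. Call the result $J^*$. Each $X_\tau$ lies within one maximal cell, so $J^*$ is a minor of the identified graph, and hence of $K^+$.

The contracted vertices of $J^*$ have degree three. Replace each of them by a triangle with one corner for each incident edge. This does not increase the genus. Now contract each edge that joins a corner to a vertex lying in no cell, and each edge that joins two corners with the same port. The result contains $M$. So $M$ has genus at most $h$, and the lemma holds with $d=s+m+1$. \qed

\end{document}
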